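# Mutation-periodic quivers beyond period one: classification and universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fordy and Marsh classified the quivers of mutation period 1 by palindromes. We extend their classification to several mutations and arbitrary permutations, under hypotheses that are vacuous in their case. We then show that, in every period $m\ge2$, periodic quivers encode all Diophantine equations. Hence it is undecidable which sign patterns occur, and no finite list of rational families contains all period $m$ quivers. Finally, we determine which Fordy–Marsh recurrences remain Laurent when parameters are inserted, disproving a conjecture of Fordy and Marsh.

## 1. Introduction

For a vector or Laurent polynomial $f$, write $f=f^+-f^-$ for its coefficientwise positive and negative parts. We write $f[j]$ for the coefficient of $z^j$, and $\bar f$ for the result of inverting all variables. A *palindrome of order $r$* is a polynomial $a=\sum_{0<j<r}a[j]z^j$ with $a[j]=a[r-j]$.

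A quiver on a finite set $V$ is a skew-symmetric integer matrix $B$. Let $c=B(\cdot,v)$. The mutation $\mu_v$ negates row and column $v$, and adds $c^+(u)c^-(u')-c^-(u)c^+(u')$ to every other entry $B(u,u')$. This also makes sense for real matrices. Permutations act by $(\sigma B)(\sigma u,\sigma u')=B(u,u')$.

Fix a permutation $\sigma$ of $V$ and vertices $v_1,\dots,v_m$ in distinct cycles $V_1,\dots,V_m$ of $\sigma$, of lengths $r_1,\dots,r_m$. Let $W$ be the union of the remaining cycles. Call $B$ a *loop* if
$$\mu_{v_m}\cdots\mu_{v_1}B=\sigma B .$$
Its *columns* are $c_i=(\mu_{v_{i-1}}\cdots\mu_{v_1}B)(\cdot,v_i)$. Its *sign pattern* lists the signs $+,0,-$ of their entries. Thus it records which variables occur in which monomial of each exchange relation.

Following [FM], a matrix on $\{1,\dots,N\}$ has *period $m$* if $\mu_m\cdots\mu_1B=\rho^mB$, where $\rho(i)=i+1 \bmod N$. For $m\mid N$ this is a loop with $v_i=i$, $r_i=N/m$ and $W=\emptyset$.

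### Previously known results

The main theorem of Fordy and Marsh [FM, Theorems 6.1 and 6.6] says that period 1 quivers correspond bijectively, through their first column, to integer palindromes of order $N$. They posed the classification problem for higher periods. They solved it when every mutation is at a sink, and constructed a period 2 family [FM, §5 and §7.4].

Mizuno [M1] showed that mutation loops in which every vertex is eventually mutated correspond to solutions of a polynomial matrix equation $A_+A_-^\dagger=A_-A_+^\dagger$. He solved this equation in size 1, recovering the Fordy–Marsh theorem. In [M2] he classified the rank 2 solutions whose $Y$-system is periodic.

Pallister [P] classified period 2 quivers, allowing more general permutations, with at most five vertices. He left the general case open. Alman, Cuenca and Huang [ACH] extended the period 1 theorem to certain binomial seeds of Laurent phenomenon algebras.

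### New results

Call a loop *coherent* if $c_i\ge0$ outside $V_i$ for every $i$. The signs inside $V_i$ are unrestricted. Coherent loops include all period 1 quivers, all sink-type period $m$ quivers with $m\mid N$, and the family of [FM, §7.4] for even $N$.

Encode the columns by the polynomials
$$a_i=\sum_{0<j<r_i}c_i(\sigma^jv_i)z^j,\qquad C_i=1+z^{r_i}-a_i^+,\qquad D_i=1+z^{r_i}-a_i^-,$$
and, for $i<k$,
$$f_{ik}=\sum_{0\le j<r_k}c_i(\sigma^jv_k)z^j,\qquad f_{ki}=\sum_{0\le j<r_i}c_k(\sigma^{-j}v_i)z^j .$$
Let $\lambda_i$ be the root of $D_i$ with least argument in $[0,\pi]$, taking the one of largest modulus in case of a tie.

**Theorem A.** *Let $c_1,\dots,c_m\in\mathbb Z^V$ satisfy $c_i(v_i)=0$ and $c_i\ge 0$ outside $V_i$. They are the columns of a loop if and only if the following hold.*

1. *Each $a_i$ is a palindrome of order $r_i$.*
2. *For each $i<k$, with $G=\gcd(D_i,D_k)$ monic, there is $h\in\mathbb Z[z]$ with $\deg h<\deg G$ such that $f_{ik}=hD_k/G$ and $f_{ki}=hD_i/G$.*
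3. *For each $i$, either $c_i|_W=0$, or $D_i=(1-z^s)(1-z^{r_i-s})$ for some $s$ and $c_i|_W$ is the sum of a $\sigma^s$-invariant and a $\sigma^{r_i-s}$-invariant real function.*

*The loop is given by formula (2) below, uniquely up to adding a $\sigma$-invariant quiver on $W$. For given palindromes, condition 2 has a nonzero solution with $f_{ik},f_{ki}\ge0$ if and only if $\lambda_i=\lambda_k$.*

The case $m=1$, $W=\emptyset$ is exactly the Fordy–Marsh theorem. In general, one chooses $m$ period 1 quivers freely and then joins, independently, pairs having the same $\lambda$.

For example, take $N=8$, $m=2$, $D_1=(1-z)(1-z^3)$ and $D_2=(1-z^2)^2$. The possible joins are $f_{12}=h(1+z)^2$ and $f_{21}=h(1+z+z^2)$, where $h=h_0+h_1z$ with $h_0,h_1\ge0$.

The next theorem shows how much arithmetic the gcd in Theorem A contains. For $F\in\mathbb Z[x_1,\dots,x_n]$, let $Z(F)$ be its set of zeros in $\mathbb Z_{>0}^n$.

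**Theorem B.** *Fix $m\ge2$. From any $F$ one can compute an integer $N$, a sign pattern $\tau$ and vertices $k_0,\dots,k_n$ such that the map*
$$\xi(B)=\bigl(B(k_1,1),\dots,B(k_n,1)\bigr)/B(k_0,1)$$
*has the following properties.*

*(a) It maps the period $m$ quivers with $N$ vertices and sign pattern $\tau$ onto $Z(F)$.*

*(b) For each $x\in Z(F)$ there is a period $m$ quiver $B_x$ with $N$ vertices and $\xi(B_x)=x$, such that every real period $m$ matrix $B$ sufficiently near $B_x$ satisfies $F(\xi(B))=0$.*

*One may take $N$ to be any sufficiently large multiple of $2m$.*

A *rational family* consists of a set $\Omega\subset\mathbb R^k$ contained in the closure of its interior, and a skew-symmetric matrix $\Phi$ of rational functions that is regular and has period $m$ at every point of $\Omega$. We allow $k=0$.

In period 1, a sign pattern occurs exactly when it is palindromic. Moreover, all quivers lie in $2^{\lfloor N/2\rfloor}$ polynomial families, one for each closed orthant of palindromes. Neither statement has an analogue in any higher period.

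**Corollary.** *Fix $m\ge2$.*

*(i) No algorithm decides whether a given sign pattern is that of a period $m$ quiver.*

*(ii) If $N$ is a sufficiently large multiple of $2m$, no finite set of rational families contains all period $m$ quivers with $N$ vertices.*

We do not list the non-coherent loops. The corollary shows that a general classification cannot take the form it has in period 1.

Our last result concerns the recurrence attached to a nonzero integer palindrome $a$ of order $N$:
$$x_kx_{k+N}=\alpha\prod_j x_{k+j}^{a^+[j]}+\beta\prod_j x_{k+j}^{a^-[j]}\qquad(k\ge0).\tag{1}$$
Here $\alpha,\beta$ are independent indeterminates, or one is an indeterminate and the other is $1$. Call (1) *Laurent* if all $x_k$ lie in $\mathbb Z[\alpha,\beta][x_0^{\pm1},\dots,x_{N-1}^{\pm1}]$.

Put $C=1+z^N-a^+$ and $D=1+z^N-a^-$. Fordy and Marsh [FM, Corollary 10.3] proved that (1) comes from a period 1 ice quiver exactly when $\alpha^{D(1)}=\beta^{C(1)}$, and that it is then Laurent. We call this the *ice condition*. It says that a parameter multiplies one monomial only if the other has degree two. They conjectured that it is also necessary for (1) to be Laurent [FM, Remark 10.7].

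**Theorem C.** *Recurrence (1) is Laurent if and only if, for some $n\le N$, the truncation $\hat a=\sum_{j<n}a[j]z^j$ is a palindrome of order $n$ that satisfies the ice condition and $\hat C/\hat D=C/D$. Here $\hat C=1+z^n-\hat a^+$ and $\hat D=1+z^n-\hat a^-$.*

*In particular, the conjecture is false, since the following recurrence is Laurent:*
$$x_kx_{k+12}=\alpha\,x_{k+1}x_{k+3}x_{k+6}x_{k+9}x_{k+11}+\beta\,x_{k+2}^2x_{k+5}x_{k+7}x_{k+10}^2 .$$

Theorem B is in the spirit of Mnëv's universality theorem [Mn]. Soukup [S] suggested embedding Hilbert's tenth problem into quivers, in connection with the different question of mutation equivalence.

## 2. Proof of Theorem A

### Unrolling a loop

Order the *steps* $(n,i)\in\mathbb Z\times\{1,\dots,m\}$ lexicographically. Step $(n,i)$ mutates the vertex $\sigma^nv_i$ and changes its label from $e_{i,n}$ to $e_{i,n+r_i}$. Each $w\in W$ keeps a label $e_w$ forever. The labels *live* just before step $(n,i)$ are the $e_w$, together with
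$$e_{k,j}\quad(k\ge i,\ n\le j<n+r_k),\qquad e_{k,j}\quad(k<i,\ n<j\le n+r_k).$$

Treat the labels as basis vectors, and put $ze_{k,j}=e_{k,j+1}$ and $ze_w=e_{\sigma w}$. Regard $c_i$ as a vector on the labels live before step $(0,i)$. With $x\wedge y=xy^T-yx^T$, define
$$\omega_{n,i}=z^n(e_{i,0}+e_{i,r_i}-c_i^+)\wedge z^n(e_{i,0}+e_{i,r_i}-c_i^-).$$
Since $c_i^-$ vanishes on $W$, these matrices vanish on $W\times W$. Every other entry is nonzero in only finitely many of them.

For $W=\emptyset$, the following lemma is Mizuno's criterion [M1]. We give a direct proof.

**Lemma 1.** *The $c_i$ are the columns of a loop if and only if $\sum_{n,i}\omega_{n,i}=0$. The loops with these columns are obtained by adding a $\sigma$-invariant skew-symmetric matrix on $W$ to*
$$B=-\sum_{n\ge0}\sum_i\omega_{n,i},\tag{2}$$
*where $e_{k,j}$ stands for $\sigma^jv_k$ when $0\le j<r_k$.*

*Proof.* Consider a mutation with column $c$ that changes a label from $e$ to $e'$. By the mutation rule, it adds to the matrix
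$$(e+e')\wedge c+c^+\wedge c^-=(e+e'-c^+)\wedge(e+e'-c^-).$$
In particular, the $W\times W$ block of a coherent loop never changes and affects no other entry. The only condition on it is $\sigma$-invariance, so we may take it to be zero.

A loop extends to a bi-infinite mutation sequence with column $z^nc_i$ at step $(n,i)$. That step adds $\omega_{n,i}$. Each entry is zero at all sufficiently early and all sufficiently late times, because each $e_{k,j}$ is live only for a finite time. Telescoping gives $\sum\omega_{n,i}=0$ and (2).

Conversely, suppose the sum vanishes. For each step $t$ put
$$B_t=\sum_{t'<t}\omega_{t'}=-\sum_{t'\ge t}\omega_{t'}.$$
The first sum involves no label created at or after step $t$. The second involves no label removed before step $t$. So $B_t$ is a matrix on the live labels.

For $t=(n,i)$, the label $e_{i,n}$ occurs in the second sum only in $\omega_t$. Its column in $B_t$ is therefore $z^nc_i$. Hence consecutive matrices $B_t$ are related by the prescribed mutations. Finally, $B_{(1,1)}$ is the shift of $B_{(0,1)}$ by $z$, which is the loop equation. ∎

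The next lemma is the induction of [FM], in the polynomial form used in [M1].

**Lemma 2.** *Let $a=\sum_{0<j<r}a[j]z^j$ be real, $C=1+z^r-a^+$ and $D=1+z^r-a^-$. Then $C\bar D=D\bar C$ if and only if $a$ is a palindrome of order $r$.*

*Proof.* With $b=z^r\bar a$ we have
$$z^r(C\bar D-D\bar C)=(1+z^r)(b-a)+a^+(b^--a^-)-a^-(b^+-a^+).$$
This vanishes if $b=a$. Otherwise the lowest term of $b-a$ survives, because $z$ divides $a^\pm$. ∎

### Conditions 1–3

By coherence, the second factor of $\omega_{0,i}$ is $D_i(z)e_{i,0}$. We examine $\sum\omega_{n,i}$ block by block.

The entry at $(e_{i,j},e_{i,j'})$ is the coefficient of $z^{j-j'}$ in $C_i\bar D_i-D_i\bar C_i$. By Lemma 2, these entries vanish exactly when condition 1 holds.

For $i<k$, the entry at $(e_{k,j},e_{i,j'})$ is the coefficient of $z^{j-j'}$ in $-f_{ik}\bar D_i+z^{-r_i}f_{ki}D_k$. Given condition 1, these entries vanish exactly when
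$$f_{ik}D_i=f_{ki}D_k.\tag{3}$$
Integrality has not yet been used, so condition 1 and equation (3) also hold for real coherent loops. Over $\mathbb Z$, equation (3) is equivalent to condition 2, because $D_i/G$ and $D_k/G$ are coprime monic integer polynomials.

The entries at $(e_w,e_{i,j})$ vanish exactly when
$$\sum_jD_i[j]\,c_i(\sigma^jw)=0\qquad\text{for all }w\in W.$$
If $c_i|_W\neq0$, summing over $w$ gives $D_i(1)=0$. Since $a_i$ is a palindrome, $D_i=(1-z^s)(1-z^{r_i-s})$ for some $s$. As $\sigma$ acts semisimply on $\mathbb R^W$, the kernel of $D_i(\sigma)$ is the sum of the kernels of the two factors. This is condition 3.

### The criterion $\lambda_i=\lambda_k$

If $D_i(1)\le0$, Descartes' rule and palindromy show that $D_i$ has exactly two positive roots, counted with multiplicity. They are $\lambda_i\ge1$ and $\lambda_i^{-1}$. Otherwise $D_i$ is $1+z^{r_i}$ or $1-z^{r_i/2}+z^{r_i}$, and $\lambda_i$ has argument $\pi/r_i$ or $2\pi/(3r_i)$ respectively.

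In all cases $\arg\lambda_i\le\pi/r_i$. So a nonzero polynomial of degree less than $r_i$ with nonnegative coefficients cannot vanish at $\lambda_i$. A nonzero nonnegative solution of (3) therefore forces $D_k(\lambda_i)=D_i(\lambda_k)=0$. By the extremal definition of these roots, $\lambda_i=\lambda_k$.

Conversely, let $\lambda_i=\lambda_k=\lambda$. If $\lambda$ is not positive, then either $D_i=D_k$, or the two polynomials are $1+z^{3s}$ and $1-z^s+z^{2s}$. Equation (3) is then solved by the multipliers $1,1$ or $1,1+z^s$ respectively.

If $\lambda>0$, put $t=\lambda+\lambda^{-1}\ge2$ and write $D_i=(1-tz+z^2)E_i$. The coefficients $\epsilon_0,\dots,\epsilon_{r_i-2}$ of $E_i$ begin and end with $1$. At interior indices they satisfy $\epsilon_{j-1}+\epsilon_{j+1}\le t\epsilon_j$. If their minimum were at most $0$, the first index attaining it would be interior and would give
$$\epsilon_{j-1}+\epsilon_{j+1}>2\epsilon_j\ge t\epsilon_j,$$
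a contradiction. So all coefficients of $E_i$ are positive, and likewise for $E_k$.

Thus $f_{ik}=(1+z)E_k$, $f_{ki}=(1+z)E_i$ is a real solution of (3) with all $r_k+r_i$ coefficients positive. Since (3) is a homogeneous linear system over $\mathbb Q$, it also has a positive integer solution. ∎

## 3. Encoding an equation in two palindromes

A Laurent polynomial is *positive on $I$* if its support is exactly $I$ and its coefficients there are positive.

Let $S_1,S_2\subset\{1,\dots,r-1\}$ be invariant under $j\mapsto r-j$, and let $d\ge1$. Call a pair $(D_1,D_2)$ *admissible* if:

- each $1+z^r-D_i$ is a real palindrome of order $r$, positive on $S_i$;
- $D_1/D_2$ is a quotient of two polynomials of degree at most $2d$.

**Proposition 3.** *From $F$ one can compute $d,r,S_1,S_2$ and $j_0,\dots,j_n\in S_1$ such that $\xi=(D_1[j_1],\dots,D_1[j_n])/D_1[j_0]$ has the following properties.*

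*(a) Every admissible pair satisfies $F(\xi)=0$. If the pair has integer coefficients, then $\xi\in Z(F)$.*

*(b) Every $x\in Z(F)$ is the value of $\xi$ at an integer admissible pair with $g_2D_1=g_1D_2$. Here $g_1,g_2$ are monic of degree $2d$, with constant term $1$ and nonnegative integer coefficients. Their supports are computable and independent of $x$.*

*One may take $r$ to be any sufficiently large even number.*

### Step 1: partial coefficient identities

Put $x_0=1$. Choose nonempty finite sets $A_\pm\subset\mathbb Z_{\ge0}^{n+1}$ with
$$F(x)=\sum_{\nu\in A_+}x^\nu-\sum_{\nu\in A_-}x^\nu .$$
This is possible because repeated monomials can be distinguished by powers of $x_0$.

Let $\Lambda_0$ be the group of Laurent monomials in variables $u_0,\dots,u_n,w$. We write $P[\gamma]$ for the coefficient of a monomial $\gamma$ in $P$. Put $\ell=2n+3$ and
$$T_x=\sum_{i=0}^n\bigl(x_iu_iw^{2i+1}+w^{2i+2}\bigr)+w^\ell+\sum_{\nu\in A_+}u^{-\nu}w^{\ell+1}+\sum_{\nu\in A_-}u^{-\nu}w^{\ell+2}+w^{\ell+3},$$
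where the $x_i$ are scalars. Let $P_x=T_x+\bar T_x$, and let $Q_0$ be its value at $x_1=\dots=x_n=0$.

Let $\Sigma_1$ be the support of $P_x$ for positive $x$, and let $\Sigma_2\subset\Sigma_1$ be the support of $Q_0$. All nonzero coefficients of $Q_0$ equal $1$. Put $\zeta=w^{\ell+3}$.

A *test* is a triple $(I,J,K)$ of finite subsets of $\Lambda_0$. A pair $(P,Q)$ *passes* it if there are *witnesses* $X$ and $Y$, positive on $I$ and $J$ respectively, such that $QX$ and $PY$ have the same coefficients on $K$. We use the following tests.

- **(T1)** $I=J=\{1\}$ and $K=\Sigma_2$.
- **(T2)** For each $\gamma\in\Sigma_2$: $I=\{1\}$, $J=\{\gamma\zeta\}$ and $K=\{\gamma,\zeta\}$.
- **(T3)** $I=\{u^\nu:\nu\in\{0,\dots,b\}^{n+1}\}$, with $b$ so large that this box contains $A_\pm$; $J=wI$; and
$$K=w^\ell I\ \cup\ \bigcup_{i=0}^nw^{2i+2}(I\cap u_iI)\ \cup\ \{w^{\ell+2}\}.$$

**Lemma 4.** *Let $P=\bar P$ and $Q=\bar Q$ be positive on $\Sigma_1$ and $\Sigma_2$, with $P[\zeta]=Q[\zeta]=1$. They pass all the tests if and only if $Q=Q_0$ and $P=P_x$ with $F(x)=0$. If $x$ is integral, the witnesses can be taken integral.*

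*Proof.* Test (T1) says that $P$ and $Q$ agree on $\Sigma_2$. Tests (T2) say that $P[\gamma]Q[\gamma]=1$ on $\Sigma_2$. Together they say that $Q=Q_0$ and $P=P_x$ for some positive $x$. Their witnesses can then be taken to have coefficient $1$.

In (T3), write $X=\sum X_\nu u^\nu$ and $Y=w\sum Y_\nu u^\nu$. With $\varepsilon_i$ the unit vectors, the three parts of $K$ give
$$X_\nu=Y_\nu,\qquad X_{\nu+\varepsilon_i}=x_iY_\nu,\qquad \sum_{\nu\in A_-}X_\nu=\sum_{\nu\in A_+}Y_\nu .$$
The first two families say that $X_\nu=Y_\nu=X_0x^\nu$. The last equation is then $F(x)=0$. Taking $X_0=1$ gives the final assertion. ∎

### Step 2: full identities

Adjoin two variables $s,t$ to $\Lambda_0$, obtaining a group $\Lambda$. Put
$$p_x=P_x+s+s^{-1},\qquad q_0=Q_0+t+t^{-1}.$$
Their supports $\Pi_1$ and $\Pi_2$ are closed under inversion.

**Lemma 5.** *For each test above, one can compute finite sets $\tilde I,\tilde J\subset\Lambda$ with the following properties.*

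*(i) Suppose $p,q,\tilde X,\tilde Y$ are positive on $\Pi_1,\Pi_2,\tilde I,\tilde J$ respectively, and $q\tilde X=p\tilde Y$. Then the parts $P,Q$ of $p,q$ supported in $\Lambda_0$ pass the test.*

*(ii) For each $x\in Z(F)$ there is $h\in\mathbb Z[\Lambda]$ such that $p_xh$ is positive on $\tilde I$ and $q_0h$ is positive on $\tilde J$.*

*Proof.* Call a monomial $\theta$ *free* if $\theta\notin K\Pi_1\Pi_2$. For free $\theta$, the set $\theta\Pi_1$ misses $K\Pi_2$, and $\theta\Pi_2$ misses $K\Pi_1$.

Every monomial $\eta\notin K\Pi_2$ lies in $\theta\Pi_1$ for some free $\theta$. Indeed, if $\eta$ has nonzero $s$-degree, then one of $\eta s^{\pm1}$ has $s$-degree of absolute value at least $2$, and so is free. If $\eta$ has $s$-degree zero, then $\eta s$ is free, since $\eta s\in K\Pi_1\Pi_2$ would force $\eta\in K\Pi_2$. In the same way, using $t$, every $\eta\notin K\Pi_1$ lies in $\theta\Pi_2$ for some free $\theta$.

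Put $H=sI\cup tJ\cup st\Sigma_2I$. Choose a finite set $\Theta$ of free monomials with
$$\Theta\Pi_1\supset H\Pi_1\setminus K\Pi_2,\qquad \Theta\Pi_2\supset H\Pi_2\setminus K\Pi_1 .$$
Define
$$\tilde I=(I\cap K\Pi_2)\cup\Theta\Pi_1,\qquad \tilde J=(J\cap K\Pi_1)\cup\Theta\Pi_2 .$$

(i) The coefficients of $q\tilde X$ on $K$ depend only on those of $\tilde X$ on $K\Pi_2$. There $\tilde X$ agrees with some $X$ positive on $I$. Hence $q\tilde X$, $qX$ and $QX$ agree on $K$. Likewise $p\tilde Y$ agrees on $K$ with $PY$ for some $Y$ positive on $J$.

(ii) Take integral witnesses $X,Y$ for $(P_x,Q_0)$, and put
$$h_0=sX+tY-st\,Q_0X .$$
Its support lies in $H$. The part of $p_xh_0$ of $s$-degree zero is $X+t(P_xY-Q_0X)$. Since $P_xY-Q_0X$ vanishes on $K$, the product $p_xh_0$ agrees with $X$ on $K\Pi_2$. The part of $q_0h_0$ of $t$-degree zero is $Y$, so $q_0h_0$ agrees with $Y$ on $K\Pi_1$.

Now take $h=h_0+M\sum_{\theta\in\Theta}\theta$ for a large integer $M$. This leaves the coefficients just computed unchanged. It makes $p_xh$ positive at every element of $\Theta\Pi_1$, and $q_0h$ positive at every element of $\Theta\Pi_2$. By the choice of $\Theta$, there are no other terms. ∎

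### Step 3: proof of Proposition 3

Substitute $z,z^L,z^{L^2},\dots$ for $s,t,u_0,\dots,u_n,w$, in this order. Choose $L$ so large that two conditions hold:

- The substitution is injective on the union of $\Pi_1,\Pi_2$ and all the sets $\tilde I,\tilde J,\Pi_2\tilde I,\Pi_1\tilde J$.
- The monomial $\zeta$ receives the largest exponent in $\Pi_1\cup\Pi_2$. Call this exponent $d$.

An identity $q\tilde X=p\tilde Y$ as in Lemma 5 holds after substitution exactly when it holds before. We now identify monomials with their exponents of $z$.

Number the tests $1,\dots,e$. Choose $R\ge4d$ so that all $\tilde I_j,\tilde J_j$ lie in $[-R,R]$. Choose $\Delta>2R+2d$ and any even $r\ge2(e+1)\Delta$. Let $S_1,S_2$ consist of the following blocks and their reflections under $j\mapsto r-j$.

| | End block | Test blocks, $1\le j\le e$ | Central block |
|---|---|---|---|
| $S_1$ | $\{1,\dots,4d\}$ | $j\Delta+\tilde I_j$ | $r/2+\Pi_1$ |
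| $S_2$ | $\{1,\dots,4d\}$ | $j\Delta+\tilde J_j$ | $r/2+\Pi_2$ |

Let $j_0=r/2+d$. For $1\le i\le n$, let $j_i$ be $r/2$ plus the exponent of $u_iw^{2i+1}$.

*Proof of (a).* Let $g_2D_1=g_1D_2$, with $g_1,g_2$ nonzero of degree at most $2d$. Count the terms $1$ and $z^r$ as parts of the end blocks. Different blocks are more than $2d$ apart, so the identity holds separately on each block. Thus all pairs of corresponding blocks have the same ratio.

Write the central blocks as $D_1[j_0]z^{r/2}p$ and $D_1[j_0]z^{r/2}q$. Then $p=\bar p$ and $q=\bar q$ are positive on $\Pi_1$ and $\Pi_2$, and $p[\pm d]=1$. The first end blocks $L_1,L_2$ have constant term $1$ and satisfy $qL_1=pL_2$. Comparing lowest terms gives $q[\pm d]=1$.

Each pair of test blocks gives an identity $q\tilde X=p\tilde Y$. By Lemmas 5(i) and 4, the parts of $p,q$ coming from $\Lambda_0$ are $P_\xi,Q_0$, and $F(\xi)=0$.

Now suppose $D_1,D_2$ are integral. Then $p=qL_1/L_2$ with $L_1/L_2\in1+z\mathbb Z[[z]]$. So $p[j]-q[j]$ is an integer whenever the coefficients of $q$ below degree $j$ are integers. For each $j$, either $p[j]=q[j]=1$ or one of the two is zero. By induction on $j$, both $p$ and $q$ are integral. Hence $\xi\in Z(F)$.

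*Proof of (b).* Let $h_1,\dots,h_e$ be given by Lemma 5(ii). For a large integer $M$, put
$$G_0=z^d\bigl(1-M(z+\dots+z^{2d})\bigr)-\sum_{j=1}^e z^{j\Delta}h_j,\qquad G=G_0+z^r\bar G_0-z^{r/2}.$$
Set $D_1=p_xG$, $D_2=q_0G$, $g_1=z^dp_x$ and $g_2=z^dq_0$.

Each $g_i$ has nonnegative coefficients and contains the terms $1$ and $z^{2d}$. So for large $M$, the first end block of $D_i$ has constant term $1$ and negative coefficients in all degrees $1,\dots,4d$. The other blocks have the required signs and supports by construction. The pair is admissible, and $\xi=x$. ∎

## 4. Proof of Theorem B and its corollary

Apply Proposition 3, and put $N=mr$ and $k_i=1+mj_i$. Prescribe $a_1$ to be negative on $S_1$ and positive at all other $0<j<r$. For $k\ge2$, prescribe $a_k$ in the same way using $S_2$. Then $B(k_i,1)=D_1[j_i]$, so the two meanings of $\xi$ agree.

**Part (a).** Complete the sign pattern $\tau$ as follows. For $k\ge2$, require $f_{1k}$ and $f_{k1}$ to be positive on the supports of $g_2$ and $g_1$ respectively. Require all other $f_{ik}$ to vanish.

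A period $m$ quiver with this pattern is coherent. By condition 1 and equation (3), its pair $(D_1,D_2)$ is admissible. Hence $\xi\in Z(F)$.

Conversely, given $x\in Z(F)$, take the pair from Proposition 3(b). Put $D_k=D_2$ for $k\ge2$, and let all positive coefficients of the $a_i$ equal $1$. Put $f_{1k}=g_2$ and $f_{k1}=g_1$. Theorem A gives a quiver with pattern $\tau$ and $\xi=x$.

**Part (b).** Keep these $a_i$. Choose $h$ of degree $r-1-2d$, with all coefficients positive integers, coprime to $D_2$. Coprimality can be arranged by varying the constant term. For distinct $i,k\ge2$, put
$$f_{1k}=g_2h,\qquad f_{k1}=g_1h,\qquad f_{ik}=1+z+\dots+z^{r-1};$$
when $m=2$, only the first two formulas apply, with $k=2$. Theorem A gives a period $m$ quiver $B_x$ with $\xi(B_x)=x$.

Since $r\ge4d$, the products $g_1h$ and $g_2h$ have positive coefficients in all degrees $0,\dots,r-1$. Hence $c_i(u)\ne0$ for all $u\ne v_i$. Mutation is continuous, so every real period $m$ matrix $B'$ near $B_x$ has the same sign pattern. In particular it is coherent. Its $a_i'$ are therefore palindromes, and
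$$f'_{12}D'_1=f'_{21}D'_2 .$$

By the choice of $h$, we have $\deg\gcd(f_{12},D_2)\le2d$. This inequality persists near $B_x$, since the degree of the gcd is the corank of a Sylvester matrix.

Write $D_1'/D_2'$ in lowest terms. Its denominator divides both $f'_{12}$ and $D_2'$, so it has degree at most $2d$. Its numerator has the same degree. Thus $(D_1',D_2')$ is admissible, and $F(\xi(B'))=0$. ∎

**Proof of the corollary.** By the Davis–Putnam–Robinson–Matiyasevich theorem [Ma], no algorithm decides whether $Z(F)$ is empty. So (i) follows from Theorem B(a).

For (ii), take $F=x_2^2x_3-x_1^3+2x_3^3$. It defines the elliptic curve $Y^2=X^3-2$. The point $(3,5)$ has infinite order by the Nagell–Lutz theorem, since its double has $X=129/100$. Every affine rational point has $X>0$ and $Y\neq0$. Changing the sign of $Y$ when needed, we see that $Z(F)$ represents infinitely many points of the curve.

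Suppose $B_x=\Phi(y_0)$ lies in a rational family $(\Omega,\Phi)$. The rational map $\xi\circ\Phi$ is regular at $y_0$, with value $x$. By Theorem B(b), the function $F\circ\xi\circ\Phi$ vanishes on a nonempty open set, hence identically.

So $\xi\circ\Phi$ defines a rational map from an affine space to an elliptic curve. Every such map is constant. Each family therefore accounts for at most one point of the curve, and finitely many families cannot contain all the $B_x$. ∎

## 5. Proof of Theorem C

The sufficiency proof uses a monomial change of variables, in the spirit of the reductions in [FH]. The necessity proof follows a vanishing term through the recurrence, as in the sufficient criteria of [FZ] and [ACH].

### Sufficiency

For $n=N$ this is the result of Fordy and Marsh. Let $n<N$. By symmetry we may assume that $\alpha$ is an indeterminate. The ice condition gives $\hat D=(1-z^s)(1-z^{n-s})$ with $s\le n-s$. Put
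$$H=C/\hat C=D/\hat D\in1+z\mathbb Z[[z]].$$

We have $a[N-s]=a[s]<0$ and $N-s>\deg\hat a^-$. Therefore
$$\hat D-D=z^n+(a^--\hat a^-)-z^N=g+z^{N-s}(1-z^s),$$
where $g$ has nonnegative coefficients. It follows that
$$1-H=\frac{g}{\hat D}+\frac{z^{N-s}}{1-z^{n-s}}$$
has nonnegative coefficients. Hence so does $H^{-1}=\sum_{j\ge0}(1-H)^j$.

Let $\mathbb Z[[z]]$ act on sequences of nonzero rational functions by $(f*x)_k=\prod_{0\le j\le k}x_{k-j}^{f[j]}$. By palindromy, (1) reads
$$\frac{\alpha}{(C*x)_k}+\frac{\beta}{(D*x)_k}=1\qquad(k\ge N).$$
Put $y=H*x$. Then $y_0,\dots,y_{N-1}$ are Laurent monomials, and $(y_k)_{k\ge N-n}$ satisfies the recurrence attached to $\hat a$. That recurrence satisfies the ice condition, so every $y_k$ is a Laurent polynomial. Finally, $x=H^{-1}*y$ expresses each $x_k$ as a product of nonnegative powers of the $y_j$.

### Necessity

Write $x^f=\prod_jx_j^{f[j]}$, and let $R_k$ denote relation (1) at index $k$. Work over an algebraic closure of $\mathbb Q(\alpha,\beta)$.

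In the torus with coordinates $x_0,\dots,x_{N-1}$, choose an irreducible component of the hypersurface $x^a=-\beta/\alpha$. Its function field $\mathcal K$ has transcendence degree $N-1$. If (1) is Laurent, all $x_k$ have images in $\mathcal K$ satisfying (1), and $x_N=0$ there.

Let $n\ge1$ be least such that the right side of $R_n$ vanishes in $\mathcal K$. Then $n\le N$, since $x_Nx_{2N}=0$. Among $x_0,\dots,x_{N+n-1}$, only $x_N$ vanishes. So the right side of $R_n$ does not involve $x_N$, as otherwise exactly one of its monomials would vanish. Hence
$$x^{z^na}=-\beta/\alpha .$$

Let $0<j<n$. If $a[j]>0$, palindromy puts $x_N$ in the first monomial of $R_j$, so $x^{z^jD}=\beta$. Similarly, if $a[j]<0$, then $x^{z^jC}=\alpha$. Neither identity involves $x_N$.

Define
$$v_1=a,\qquad v_{j+1}=v_j-a^+[j]z^jD+a^-[j]z^jC .$$
With $\hat a=\sum_{j<n}a[j]z^j$, we obtain
$$v_n=a-\hat a^+D+\hat a^-C,\qquad x^{v_n}=-\beta^{1-\hat a^+(1)}\alpha^{\hat a^-(1)-1}.\tag{4}$$

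If $b$ is the truncation of $a$ below degree $j$, then
$$v_j=(a-b)-z^Nb+b^+(a^--b^-)-b^-(a^+-b^+).\tag{5}$$
Thus $v_j$ is supported in $[j,j+N-1]$, and $v_j[j]=a[j]$. Passing to $v_{j+1}$ removes this coefficient, creates the coefficient $-a[j]$ in degree $j+N$, and changes the others by multiples of $a[j]$. So the gcd of the coefficients of $v_n$ equals that of $a$.

The relations $R_{n-1},\dots,R_1$ show that $\mathcal K$ is generated by $x_0$ and $x_n,\dots,x_{n+N-1}$. The $N-1$ nonzero elements among $x_n,\dots,x_{n+N-1}$ therefore generate a field of transcendence degree at least $N-2$. Both $x^{v_n}$ and $x^{z^na}$ are constant monomials in these elements, so their exponent vectors are proportional. Comparing gcds gives
$$v_n=\kappa z^na,\qquad\kappa=\pm1 .$$
Using (4) and $a=D-C$, we get
$$(1-\kappa z^n-\hat a^+)D=(1-\kappa z^n-\hat a^-)C,\qquad \alpha^{1-\kappa-\hat a^-(1)}=\beta^{1-\kappa-\hat a^+(1)}.\tag{6}$$

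We have $\hat a\ne0$, since $a\ne\pm z^na$. Let $\delta$ be the lowest nonzero coefficient of $a$. It is also the lowest nonzero coefficient of $\hat a$, and the leading coefficient of $a$. By (5), the leading coefficient of $\hat a$ is $-\kappa\delta$.

If $\kappa=1$, then $\hat a$ has coefficients of both signs. This contradicts the second equation of (6), because at least one of $\alpha,\beta$ is an indeterminate. So $\kappa=-1$, and (6) gives $\hat C/\hat D=C/D$ together with the ice condition. Since $C/D$ is invariant under $z\mapsto z^{-1}$, Lemma 2 shows that $\hat a$ is a palindrome of order $n$.

### The counterexample

Take $N=12$, and let $a$ have coefficients $(1,-2,1,0,-1,1,-1,0,1,-2,1)$. With
$$G=1-2z+z^2-z^4+z^5-z^6+z^8-2z^9+z^{10},$$
direct multiplication gives $C=(1+z+z^2)G$ and $D=(1+z)^2G$.

For $n=4$, the truncation is the Somos-4 palindrome $(1,-2,1)$. It has
$$\hat C=(1+z+z^2)(1-z)^2,\qquad \hat D=(1+z)^2(1-z)^2 .$$
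So it satisfies the ice condition for both parameters, and $\hat C/\hat D=C/D$. The recurrence of order 12 is therefore Laurent. Its monomials have degrees 5 and 6, so it does not itself satisfy the ice condition. ∎
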